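\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathbb{N}}
\newcommand\height{\operatorname{ht}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Tor{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\title{The Dimensions of Formal Fiber Rings at Prime Ideals of Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

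\begin{document}

\begin{abstract}
Let $\alpha(A,\p)$ denote the dimension of the formal fiber of a Noetherian local ring $A$ at a prime ideal $\p$. We prove that $\alpha(A,\p)\geq\alpha(A,\fq)+\height(\fq/\p)-1$ whenever $\p\subsetneq\fq$ and $\alpha(A,\fq)>0$. Together with the trivial upper bound, this is the only restriction: given any complete local ring $T$ and any function on $\spec T$ obeying the two inequalities, we construct an excellent Henselian local ring with completion $T$ whose formal fibers have the dimensions that the function prescribes. No hypothesis is placed on the characteristic, the residue field, or the singularities of $T$. When $T$ is a domain with the same cardinality as its residue field, we also determine exactly how many prime ideals of each height can have a formal fiber of each dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian local ring with completion $T$. The prime ideals of $T$ lying over a prime ideal $\p$ of $A$ form the \emph{formal fiber} at $\p$, which is the spectrum of the \emph{formal fiber ring} $T\otimes_A\kappa(\p)$. Its dimension $\alpha(A,\p)$ is the largest value of $\height(P/\p T)$ among these prime ideals $P$. We write $\alpha(A)$ for the maximum of the numbers $\alpha(A,\p)$.

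Matsumura \cite{Mat88} observed that $\alpha(A,\p)$ can only decrease as $\p$ grows, and that
\begin{equation}\label{upper}
\alpha(A,\p)\leq\max(0,\,\dim A/\p-1).
\end{equation}
He showed that equality holds for rings essentially of finite type over a field. Rotthaus \cite{Rot} proved that $\alpha(A)$ takes every value allowed by \eqref{upper}, even for excellent regular local rings. Heinzer, Rotthaus, and Sally then asked whether an excellent local ring with $\alpha(A)>0$ has only finitely many height one prime ideals with $\alpha(A,\p)=\alpha(A)$, and Boocher, Daub, and Loepp \cite{BDL} showed that it can have infinitely many.

The strongest results that we know in this direction are due to Fleming, Ji, Loepp, McDonald, Pande, and Schwein \cite{F1,F2}. In \cite[Theorem 4.1]{F2} they start from a complete equicharacteristic UFD $(T,\m)$ with $\dim T\geq3$ and $|T|=|T/\m|$. They construct a ring $A$ with completion $T$ for which $\alpha(A,(0))$, and the number of height one prime ideals with a formal fiber of each dimension, are prescribed subject only to Matsumura's restrictions. All formal fibers at prime ideals of greater height have dimension zero. They obtain an excellent ring when $T$ is regular of characteristic zero \cite[Theorem 5.1]{F2}. More recently, Baron, Eltigani, Loepp, Perez, and Teplitskiy \cite{BELPT} prescribed the formal fibers themselves at countably many principal prime ideals. These results stop at height one, and they suggest the following question.

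\begin{question}
Given a complete local ring $T$, how can $\alpha(A,\p)$ vary over the whole spectrum of a local ring $A$ with completion $T$? Does the answer change if $A$ must be excellent?
\end{question}

One might guess from height one that Matsumura's restrictions are the only ones. Our first main result, Theorem~\ref{obstruction}, shows that they are not. Every Noetherian local ring satisfies
\begin{equation}\label{lower}
\alpha(A,\p)\geq\alpha(A,\fq)+\height(\fq/\p)-1\qquad\text{whenever $\p\subsetneq\fq$ and $\alpha(A,\fq)>0$.}
\end{equation}
In particular, if $\alpha(A)>0$, then no prime ideal of height two or more has $\alpha(A,\fq)=\alpha(A)$. For countable domains a stronger statement is known \cite[Proposition 4.10]{HRS}, but the size of $A$ plays no role in our argument. The closest result for rings of arbitrary size is due to Heinzer and Rotthaus \cite{HR}: an excellent normal Henselian local domain has $\alpha(A)\geq1$ if $A/\fq$ is not complete for some $\fq$ of height at least two. Corollary~\ref{noncomplete} improves their bound on $\alpha(A)$ to $\height\fq-1$, for all excellent local domains.

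Our second main result, Theorem~\ref{main}, shows that there is no further restriction. Let $T$ be any complete local ring, and let $v\colon\spec T\to\N$ be any function satisfying the analogues of \eqref{upper} and \eqref{lower}. Then $T$ is the completion of an excellent Henselian local ring $A$ such that $\p T$ is prime and $\alpha(A,\p)=v(\p T)$ for every $\p\in\spec A$.

Our third main result, Theorem~\ref{count}, combines the first two to solve the counting problem of \cite{F2} in all heights at once. For a complete local domain $T$, it gives a condition under which prescribed numbers of prime ideals of each height and each fiber dimension are attained by an excellent ring. The condition is always sufficient, and it is necessary when $|T|=|T/\m|$. Even in height one, it removes from \cite{F2} the hypotheses of factoriality, regularity, characteristic, and cardinality.

Like the constructions in \cite{F1,F2}, ours follows Heitmann's method \cite{Hei} of building $A$ by transfinite recursion inside $T$. From \cite{F1,F2} we take the idea of attaching a distinguished prime ideal of $T$ to a prime ideal of an intermediate ring, and keeping it in the same fiber from then on. As in \cite{LR}, we make $A$ surject onto $T/I$ for every ideal $I$ that lies in no distinguished prime ideal. Inequality \eqref{lower} is exactly what prevents the prime ideals below a distinguished one from making another fiber too large.

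Two new difficulties arise. First, the earlier constructions make the intermediate rings Noetherian by canceling common factors, which works only in height one. We instead keep the inclusion into $T$ regular at the distinguished prime ideals and use a gluing argument elsewhere. Second, when the residue field has characteristic $p$ and is finite over its $p$th powers, adjoining one transcendental element destroys this regularity. We then adjoin an infinite tower of elements, all of which must be generic at once.

All rings are commutative with unity, \emph{local} includes Noetherian, and \emph{quasi-local} does not. We write $\kappa(P)$ for the residue field at $P$, and $\N$ for the nonnegative integers. Section~2 contains preliminary lemmas, Section~3 proves \eqref{lower}, Section~4 develops the construction, Section~5 proves the existence theorem, and Section~6 counts prime ideals.

\section{Preliminary Lemmas}

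In this section $(T,\m)$ is a complete local domain of positive dimension with residue field $k$, and $\Lambda\subset T$ is a set of representatives for $k$. Recall that $|T|=|\Lambda^{\N}|\geq2^{\aleph_0}$. We call a set \emph{small} if its cardinality is less than $|T|$. The first three lemmas concern avoidance, and the last concerns regular homomorphisms.

Call $Y\subseteq\Lambda^{\N}$ \emph{discrete} if for each $s\in Y$ there is a $j$ such that no other element of $Y$ begins with $s_0,\dots,s_{j-1}$. The next lemma is what allows us to dispense with the hypothesis $|T|=|k|$.

\begin{lemma}\label{cover}
The set $\Lambda^{\N}$ is not the union of a small family of discrete subsets.
\end{lemma}

\begin{proof}
Let $\mu<|T|$ be an infinite cardinal bounding the size of the family. If $|\Lambda|\leq\mu$, then each discrete set has at most $\mu$ elements, and so does the union. If $|\Lambda|>\mu$, we choose $s_0,s_1,\dots$ in turn. Given $s_0,\dots,s_{j-1}$, consider the sequences $s'$ that are the only element of some member of the family to begin in this way. There are at most $\mu$ of them, so we can choose $s_j$ different from every $s'_j$. The resulting sequence lies in no member of the family.
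\end{proof}

We include a proof of the following form of prime avoidance for completeness; see \cite{Hei,BGLSZ} for related statements.

\begin{lemma}\label{avoid}
Let $C$ be a small set of nonmaximal prime ideals of $T$, and let $I$ be an ideal contained in no member of $C$. Then some element of $\m I$ lies in no member of $C$.
\end{lemma}

\begin{proof}
Write $\m I=(a_1,\dots,a_r)$, and note that no member of $C$ contains $\m I$. We find $y_i\in(a_1,\dots,a_i)$ lying outside each $Q\in C$ that does not contain $(a_1,\dots,a_i)$. Put $y_1=a_1$, and put $y_i=a_i+\sum_{j\geq0}s_jy_{i-1}^{j+1}$ for some $s\in\Lambda^{\N}$. If $y_{i-1}\notin Q$, then distinct sequences $s$ give distinct classes modulo $Q$, so $Q$ rules out at most one $s$. If $y_{i-1}\in Q$, then $a_1,\dots,a_{i-1}\in Q$ and $y_i\equiv a_i$ modulo $Q$. Hence a suitable $s$ exists, and $y_r$ is the required element.
\end{proof}

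\begin{lemma}\label{pick}
Let $R$ be a small subring of $T$, let $P\in\spec T$, and let $0\leq d<\dim T/P$. There is a prime ideal $Q\supseteq P$ with $\height(Q/P)=d$ and $Q\cap R=P\cap R$.
\end{lemma}

\begin{proof}
Since $T$ is catenary, it suffices to treat $d=1$. Let $C$ consist of $P$ and the minimal primes of the ideals $P+rT$ with $r\in R\setminus P$. This is a small set of nonmaximal prime ideals. Choose $y\in\m$ outside all of them, and let $Q$ be a minimal prime of $P+yT$. Then $\height(Q/P)=1$ and $Q\notin C$, so $Q$ contains no element of $R\setminus P$.
\end{proof}

A homomorphism of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibers. We use the following standard facts.

\begin{enumerate}[label=(F.\arabic*)]
\item\label{Ffiber} Let $R\to B\to S$ be local homomorphisms of local rings. If $S$ is flat over $R$, and the maximal ideal of $R$ generates that of $B$, then $S$ is flat over $B$ \cite[Tag 00MP]{Stacks}.
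\item\label{Freg} A composite of regular homomorphisms is regular. If $R\to B\to S$ is regular and $B\to S$ is faithfully flat, then $R\to B$ is regular. Along a faithfully flat regular homomorphism, normality and regularity ascend and descend, and the G-ring property descends \cite[\S32]{Mat86}. A local G-ring is quasi-excellent, hence Nagata.
\item\label{Fandre} Let $H_1$ denote Andr\'e--Quillen homology. A flat homomorphism $R\to S$ of Noetherian rings has geometrically regular fiber at $P\in\spec S$ if and only if $H_1(R,S,\kappa(P))=0$. If $R\to S$ is regular, then $\Omega_{S/R}$ is flat. For arbitrary rings, $H_1$ is compatible with localization and filtered colimits, and $R\to B\to S$ gives an exact sequence
\[
H_1(R,S,W)\to H_1(B,S,W)\to\Omega_{B/R}\otimes_BW\to\Omega_{S/R}\otimes_SW
\]
for every $S$-module $W$. See \cite{And,MR}.
\item\label{Fdvr} A local domain that is not a field is dominated by a discrete valuation ring of any given finitely generated extension of its fraction field \cite[Tag 00PH]{Stacks}.
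\end{enumerate}

We say that a subring $R$ of $T$ is \emph{regular at} $Q\in\spec T$ if $R_{Q\cap R}$ is Noetherian and $R_{Q\cap R}\to T_Q$ is regular.

\begin{lemma}\label{regular}
Let $R$ be a subring of $T$ and let $Q\in\spec T$.
\begin{enumerate}
\item\label{reg1} The ring $R$ is regular at $Q$ if and only if $T_Q$ is flat over $R$ and $H_1(R,T,\kappa(P))=0$ for all prime ideals $P\subseteq Q$. In particular, regularity at $Q$ passes to directed unions.
\end{enumerate}
Suppose now that $R$ is regular at $Q$. Let $P\subseteq Q$ be prime and let $u_1,\dots,u_N\in T$.
\begin{enumerate}[resume]
\item\label{reg2} If $R\subseteq B\subseteq T$, then $H_1(B,T,\kappa(P))$ is the kernel of $\Omega_{B/R}\otimes\kappa(P)\to\Omega_{T/R}\otimes\kappa(P)$.
\item\label{reg3} If the images of the $u_i$ in $\kappa(Q)$ are algebraically independent over $\kappa(Q\cap R)$, then $B=R[u_1,\dots,u_N]$ is a polynomial ring over $R$, we have $Q\cap B=(Q\cap R)B$, and $T_Q$ is flat over $B$.
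\item\label{reg4} If the $du_i$ are linearly independent in $\Omega_{T/R}\otimes\kappa(Q)$, then they are linearly independent in $\Omega_{T/R}\otimes\kappa(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Noetherian property descends along faithfully flat maps, so \eqref{reg1} and \eqref{reg2} follow from \ref{Fandre}. In \eqref{reg3}, the preimage of $Q$ in the polynomial ring $R[U_1,\dots,U_N]$ is generated by $Q\cap R$. By \ref{Ffiber}, the map from the localization at this preimage to $T_Q$ is faithfully flat, and hence also injective. For \eqref{reg4}, note that $\Omega_{T/R}\otimes T_Q/PT_Q$ is flat over the local domain $T_Q/PT_Q$. Elements of a flat module over a local ring that are independent modulo the maximal ideal are independent \cite[proof of Theorem 7.10]{Mat86}.
\end{proof}

\section{The Obstruction}

To prove \eqref{lower} we show that a nonminimal point of a formal fiber has a very large residue field. We then use that field to write down hypersurfaces on which no nonzero element of $A$ vanishes.

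Call a field extension $L/K$ \emph{unbounded} if, for every finitely generated subextension $K_1/K$ and every $d$, some element of $L$ has degree greater than $d$ over $K_1$. Here transcendental elements have infinite degree. The proof of the first lemma is a variant of F.~K.~Schmidt's classical argument about valuations on Henselian fields.

\begin{lemma}\label{unbounded}
Let $(D,\fn)$ be a complete local domain, and let $B$ be a Noetherian subring with $D=B+\fn$. If $D$ is not integral over $B$, then the extension of fraction fields is unbounded.
\end{lemma}

\begin{proof}
Let $K_1$ and $d$ be given, and choose $t\in\fn$ that is not integral over $B$. Then $1/t$ is not a unit of $B[1/t]$. By \ref{Fdvr}, the field $K_1(t)$ has a valuation $w$ with value group $\mathbb Z$ such that $w(t)<0$. Thus $w(1+t)=w(t)$. Choose a prime number $\ell>\max(d,|w(t)|)$ that is invertible in $D$. By Hensel's lemma, $1+t$ has an $\ell$th root $\theta$ in $D$. Any extension of $w$ to $K_1(t,\theta)$ has ramification index divisible by $\ell$. So $\theta$ has degree at least $\ell$ over $K_1(t)$, and therefore over $K_1$.
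\end{proof}

\begin{lemma}\label{cut}
Let $D$ be a complete local domain, $B$ a Noetherian subring, and $Q$ a prime ideal of $D$ with $\height Q\geq2$. If $\kappa(Q)/\kappa(Q\cap B)$ is unbounded, then $Q$ contains a height one prime ideal $P$ with $P\cap B=(0)$.
\end{lemma}

\begin{proof}
Put $\fq=Q\cap B$, $K=\kappa(\fq)$, and $L=\kappa(Q)$. Let $(E,\fn)$ be a quotient of the completion of $D_Q$ by a minimal prime, chosen so that $\dim E=\height Q$. Then $B_{\fq}\subseteq D_Q\subseteq E$. Choose $x,y\in Q$ forming part of a system of parameters of $D_Q$, and hence of $E$. We choose $c_1,c_2,\ldots\in D$ recursively and put
\[
g_j=y-\sum_{1\leq i<j}c_ix^i,\qquad g=y-\sum_{i\geq1}c_ix^i.
\]
The series converges in $D$, and $g$ is a nonzero element of $Q$.

Suppose that $c_1,\dots,c_{j-1}$ have been chosen. The elements $g_j$ and $x^j$ are part of a system of parameters of $E$, so they are analytically independent. Consequently $E[g_j/x^j]/\fn E[g_j/x^j]$ is a polynomial ring in one variable over $L$. Apply \ref{Fdvr} to the localization of $E[g_j/x^j]$ at the prime ideal generated by $\fn$. We obtain a discrete valuation $w$ dominating $E$ for which the residue $\xi$ of $g_j/x^j$ is transcendental over $L$. Let $\pi$ be a uniformizer, and let $I_e=\{f\in E\mid w(f)\geq e\}$. These ideals have zero intersection and $E$ is complete, so Chevalley's lemma gives an $N$ with $I_N\subseteq\fn^j$.

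For $0\leq e<N$, let $W_e$ be the set of residues of $f/\pi^e$ with $f\in I_e$. Let $V_e\subseteq W_e$ be the set of such residues with $f\in I_e\cap B_{\fq}$. Since $E$ and $B_{\fq}$ are Noetherian, $W_e$ has finite dimension over $L$, and $V_e$ has finite dimension over $K$. The $L[\xi]$-module $M$ generated by $W_0,\dots,W_{N-1}$ in the residue field of $w$ is finitely generated and torsion-free, hence free. Fix a basis of $M$. There are a finitely generated subextension $K_1$ of $L/K$ and an integer $d\geq1$ such that all coordinates of all elements of $V_0,\dots,V_{N-1}$ are polynomials in $K_1[\xi]$ of degree at most $d$.

Some element of $L$ has degree greater than $d^2$ over $K_1$. Writing it as a fraction, we find $c_j\in D$ whose image $\bar c_j\in L$ has degree greater than $d$ over $K_1$. With this choice,
\begin{equation}\label{meet}
V_e\cap(\xi-\bar c_j)M=0\qquad(0\leq e<N).
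\end{equation}
This completes the recursion. Whatever the later choices are, $g/x^j$ has residue $\xi-\bar c_j$ at $w$.

Suppose that $0\neq f\in B$ and $f=gr$ with $r\in D_Q$. Choose $j$ with $f\notin\fn^j$, and use the notation of step $j$. Then $e=w(f)$ is less than $N$, and
\[
\frac{f}{\pi^e}=\frac{g}{x^j}\cdot\frac{x^jr}{\pi^e}.
\]
Taking residues gives a nonzero element of $V_e\cap(\xi-\bar c_j)W_e$, contrary to \eqref{meet}. Thus $gD_Q\cap B=(0)$. Some prime ideal of $D_Q$ therefore contains $g$ and misses $B\setminus\{0\}$, and it contains a height one prime ideal.
\end{proof}

\begin{thm}\label{obstruction}
Let $A$ be a local ring with completion $T$, let $\p\subsetneq\fq$ be prime ideals of $A$, and let $Q\in\spec T$ lie over $\fq$. If $T/Q$ is not integral over $A/\fq$, then
\[
\alpha(A,\p)\geq\height(Q/\fq T)+\height(\fq/\p)-1.
\]
In particular, if $\alpha(A,\fq)>0$, then $\alpha(A,\p)\geq\alpha(A,\fq)+\height(\fq/\p)-1$.
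\end{thm}

\begin{proof}
We may replace $A$ by $A/\p$ and assume that $\p=(0)$. By flatness, $r=\height Q$ equals $\height(Q/\fq T)+\height\fq$. Choose a minimal prime $P_0\subseteq Q$ of $T$ with $\height(Q/P_0)=r$. Flatness also gives $P_0\cap A=(0)$.

The extension $\kappa(Q)/\kappa(\fq)$ is unbounded by Lemma~\ref{unbounded}. Applying Lemma~\ref{cut} successively to $A\subseteq T/P_i$, we obtain prime ideals $P_0\subsetneq P_1\subsetneq\dots\subsetneq P_{r-1}\subsetneq Q$ with $P_i\cap A=(0)$. At each step $\height(Q/P_i)=r-i$, because complete local rings are catenary. Hence $\alpha(A,(0))\geq r-1$.

For the last statement, choose $Q$ with $\height(Q/\fq T)=\alpha(A,\fq)>0$. Then $\dim T/Q<\dim A/\fq$, so $T/Q$ is not integral over $A/\fq$.
\end{proof}

\begin{cor}\label{noncomplete}
Let $A$ be an excellent local domain and $\fq$ a nonzero prime ideal. If $A/\fq$ is not complete, then $\alpha(A,(0))\geq\alpha(A,\fq)+\height\fq-1$.
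\end{cor}

\begin{proof}
Put $B=A/\fq$. By Theorem~\ref{obstruction}, it suffices to show that $B$ is complete if $D=\widehat B/Q$ is integral over $B$ for some $Q$ lying over $(0)$.

Let $B'$ be a finite $B$-subalgebra of $D$. Its normalization $N$ is finite over $B$. It is also local, because the normalization of $D$ is local and integral over $N$. By \ref{Freg}, $N\otimes_B\widehat B=\widehat N$ is a normal local ring, so its subring $B'\otimes_B\widehat B$ is a domain. Taking $B'=B$ and comparing dimensions gives $Q=(0)$. For general $B'$, the retraction $B'\otimes_B\widehat B\to\widehat B$ is injective, since its source is a domain finite over $\widehat B$. Faithful flatness now gives $B'=B$. Therefore $\widehat B=B$.
\end{proof}

\section{The Construction}

The following hypotheses are in force throughout this section.

\begin{assumption}\label{ass}
The ring $(T,\m)$ is a complete local domain of positive dimension, and its residue field $k$ has characteristic $p\geq0$. If $T$ has mixed characteristic, then $T=V[[x_1,\dots,x_n]]$ for a complete discrete valuation ring $V$ with uniformizer $p$, and we write $D_i=\partial/\partial x_i$. The set $C$ is a small nonempty set of nonmaximal prime ideals of $T$.
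\end{assumption}

We say that we are in the \emph{$F$-finite case} if $p>0$ and $[k:k^p]<\infty$. Then $T/pT$ is finite over its subring of $p$th powers. So we can fix $z_1=1,z_2,\dots,z_r\in T$ such that every element of $T$ has the form
\[
pu_0+z_1u_1^p+\dots+z_ru_r^p\qquad(u_i\in T).
\]
In mixed characteristic we also arrange that $z_{i+1}=x_i$ for $1\leq i\leq n$. Put $Z=\{z_1,\dots,z_r\}$ in the $F$-finite case, and $Z=\varnothing$ otherwise.

\begin{definition}
A \emph{model} is a local subring $R$ of $T$ whose maximal ideal generates $\m$ and for which $R\to T$ is regular. A model is \emph{closed} if it is Henselian and its residue field is separably closed in $k$.
\end{definition}

A model is regular at every prime ideal of $T$. By Lemma~\ref{regular}\eqref{reg1}, a directed union of models is a model, and it is closed if they all are.

\begin{definition}
Let $R\subseteq R'$ be subrings of $T$ that are regular at every $Q\in C$. We call $R'$ a \emph{$C$-extension} of $R$ if $|R'|\leq\max(|R|,\aleph_0)$ and $(Q\cap R')T_Q=(Q\cap R)T_Q$ for every $Q\in C$.
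\end{definition}

This relation is transitive. The union of a chain of at most $\max(|R|,\aleph_0)$ $C$-extensions of $R$ is again one. Our aim is to adjoin a representative of a given coset by a $C$-extension (Lemma~\ref{adjoin}), and then to return to a closed model by another (Lemma~\ref{closure}).

We first produce models without regard to $C$, by a L\"owenheim--Skolem argument. Countable excellent subrings in equal characteristic zero are studied in \cite{BL}.

\begin{lemma}\label{skolem}
Every subset $E$ of $T$ lies in a model $S$ with $|S|\leq\max(|E|,\aleph_0)$. In mixed characteristic, $S$ may be taken to be stable under the $D_i$.
\end{lemma}

\begin{proof}
Start with $E$ and a finite generating set of $\m$. By iterating countably many times, we obtain a subring $S$ of the required size that is stable under the $D_i$, when these are defined, and has the following properties.
\begin{enumerate}[label=(\roman*)]
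\item It contains the inverse of each of its elements outside $\m$.
\item For $a_1,\dots,a_m\in S$, the $T$-module of relations among the $a_i$ is generated by vectors in $S^m$.
\item If an ideal $\fa$ of $T[Y_1,\dots,Y_m]$ is generated by finitely many polynomials over $S$, then so are $\sqrt{\fa}$ and the radical ideal defining the singular locus of $T[Y]/\fa$.
\end{enumerate}
In (iii), the singular locus is closed because $T$ is excellent. By (i) and (ii), the map $S\to T$ is faithfully flat and $S$ is local.

Let $\fs\in\spec S$, and let $L$ be a finite extension of $\kappa(\fs)$. Choose a finitely generated $S$-subalgebra $B$ of $L$ with fraction field $L$. By (iii), the nilradical of $B\otimes_ST$ is generated by elements of the domain $B$, so it is zero. The radical ideal defining the singular locus of $B\otimes_ST$ is therefore nonzero. By (iii) again, it contains a nonzero element of $B$. Hence $L\otimes_ST$ is regular, and $S$ is a model.
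\end{proof}

\begin{lemma}\label{closed}
If $R$ is a closed model and $\fq\in\spec R$, then $\fq T$ is prime. Every model has a $C$-extension that is a closed model.
\end{lemma}

\begin{proof}
Let $R$ be a closed model with residue field $k_R$. By \ref{Freg}, the normalization $N$ of $R/\fq$ is finite over $R$, and $N\otimes_RT$ is normal. The ring $N$ is local because $R$ is Henselian. Let $k_N$ be its residue field. Since $k_R$ is separably closed in $k$, the ring $k_N\otimes_{k_R}k$ has only one prime ideal. Thus $N\otimes_RT$ is local and normal, and its subring $T/\fq T$ is a domain.

Now let $R$ be any model, and let $k'$ be the separable closure of $k_R$ in $k$. Let $R'$ be the Henselian ind-\'etale quasi-local $R$-algebra with residue field $k'$. As $T$ is Henselian, the inclusion $k'\subseteq k$ lifts to a local $R$-algebra map $R'\to T$. The ring $R'$ is a filtered colimit of local essentially \'etale $R$-algebras, and $T$ is flat over each of these by \ref{Ffiber}. So $R'\to T$ is faithfully flat, and in particular injective. Since $\Omega_{R'/R}=0$, parts \eqref{reg1} and \eqref{reg2} of Lemma~\ref{regular} show that $R'$ is a model. It is closed by construction, and it is a $C$-extension because it is ind-\'etale over $R$.
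\end{proof}

We turn to the choice of the elements to be adjoined. Outside the $F$-finite case, one element is enough.

\begin{lemma}\label{single}
Suppose that we are not in the $F$-finite case. Let $R$ be a small subring of $T$, let $t\in T$, and let $y\in\m$ lie in no member of $C$. There is a $u\in t+yT$ such that, for all $Q\in C$, the image of $u$ in $\kappa(Q)$ is transcendental over $\kappa(Q\cap R)$ and $du\neq0$ in $\Omega_{\kappa(Q)/\kappa(Q\cap R)}$.
\end{lemma}

\begin{proof}
If $p>0$, choose $b_0,b_1,\ldots\in T$ whose residues $\bar b_j$ are linearly independent over $k^p$. For $s\in\Lambda^{\N}$ put
\[
u(s)=t+\sum_{j\geq0}s_jy^{j+1}\quad\text{if }p=0,\qquad
u(s)=t+\sum_{j\geq0}b_js_j^py^{p(j+1)}\quad\text{if }p>0.
\]
The difference of two of these elements is a unit times a power of $y$, so they are distinct modulo each $Q\in C$. Hence the sequences $s$ for which $u(s)$ is algebraic over some $\kappa(Q\cap R)$ form a small union of finite sets. If $\kappa(Q)$ has characteristic zero, transcendence implies $du\neq0$.

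Suppose that $L=\kappa(Q)$ has characteristic $p>0$. Then $du=0$ exactly when the image of $u$ lies in the $L^p$-span of the image of $R$. This span is a small union of finite-dimensional $L^p$-subspaces $H$. By Lemma~\ref{cover}, it suffices to show that each set $\{s\mid u(s)\in H\}$ is discrete.

If $s$ and $s'$ first differ at index $j$, then $u(s')-u(s)=y^{p(j+1)}\theta_j$ for a unit $\theta_j$ with residue in $\bar b_j(k^\times)^p$. So if the set is not discrete, then $H$ contains such a $\theta_j$ for infinitely many $j$. The ring $T/Q$ is finite over a power series ring over $k$, and is therefore dominated by a valuation ring of $L$ whose residue field $k'$ is finite over $k$. Since $[(k')^p:k^p]<\infty$, the residues of these $\theta_j$ span an infinite-dimensional space over $(k')^p$. But elements of the valuation ring whose residues are independent over $(k')^p$ are independent over $L^p$. This contradicts the finite dimension of $H$.
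\end{proof}

In the $F$-finite case $du$ vanishes modulo $p$ for every $u$ once $Z\subseteq R$, and we must adjoin more. Let $\sigma$ range over the finite words in the alphabet $\{0,1,\dots,r\}$, and let $|\sigma|$ denote length. A \emph{tower} is a family of elements $u_\sigma\in T$ such that
\begin{equation}\label{tower}
u_\sigma=pu_{\sigma0}+\sum_{i=1}^rz_iu_{\sigma i}^p
\end{equation}
for all $\sigma$. We find generic towers by using Liouville's device of rapidly growing exponents.

\begin{lemma}\label{towers}
Suppose that we are in the $F$-finite case. Let $S$ be a small subring of $T$, let $t\in T$, and let $y\in\m$ lie in no member of $C$. There is a tower with $u_\varnothing\in t+yT$ such that, for all $Q\in C$ and $e\geq0$, the images in $\kappa(Q)$ of the $u_\sigma$ with $|\sigma|=e$ are algebraically independent over $\kappa(Q\cap S)$.
\end{lemma}

\begin{proof}
List the words by length, and lexicographically within each length. Put $M_\sigma=m!$ if $\sigma$ is the $m$th word. For each element of $T$, fix one expression in the form $pu_0+\sum z_iu_i^p$.

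We attach a tower to each $s\in\Lambda^{\N}$ by successive approximation. At stage $0$, put $u_\varnothing=t+s_0y$. At stage $j\geq1$, do the following three things.
\begin{enumerate}[label=(\roman*)]
\item Use the fixed expressions to solve \eqref{tower} for the entries of length $j$.
\item Add $s_jy^{M_\sigma}$ to each $u_\sigma$ with $|\sigma|=j$.
\item Recompute the shorter entries from \eqref{tower}.
\end{enumerate}
Stage $j$ changes the shorter entries only by multiples of $y^M$, where $M$ is the least exponent attached to a word of length $j$. The entries therefore converge to a tower $(u_\sigma(s))$ with $u_\varnothing(s)\in t+yT$.

Suppose that $s$ and $s'$ first differ at index $j$, and put $\varepsilon_\sigma=u_\sigma(s')-u_\sigma(s)$. By construction, $\varepsilon_\sigma$ is a unit times $y^{M_\sigma}$ when $|\sigma|=j$. Fix $Q\in C$, and work modulo $Q$. Choose a discrete valuation $w$ dominating $T/Q$, scaled so that $w(y)=1$. We compute $w(\varepsilon_\sigma)$ for $|\sigma|\leq j$ by descending induction on $|\sigma|$.

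If $p\in Q$, then $\varepsilon_\sigma=\sum_{i\geq1}z_i\varepsilon_{\sigma i}^p$. Since $z_1=1$, the term with $i=1$ has strictly least value, and
\[
w(\varepsilon_\sigma)=p^{\,j-|\sigma|}M_{\sigma1\cdots1},
\]
where $\sigma$ is padded to length $j$. If $p\notin Q$, then $\varepsilon_\sigma$ is $p\varepsilon_{\sigma0}$ plus a $T$-linear combination of the $\varepsilon_{\sigma i}$ with $i\geq1$. For large $j$, any two exponents of length $j$ differ by more than $w(p)$. Then $p\varepsilon_{\sigma0}$ has strictly least value, and
\[
w(\varepsilon_\sigma)=(j-|\sigma|)w(p)+M_{\sigma0\cdots0}.
\]
In either case, fix $e$ and list the numbers $w(\varepsilon_\sigma)$ with $|\sigma|=e$ in lexicographic order. As $j\to\infty$, each of them tends to infinity, and so does the ratio of each to its predecessor.

Let $F$ be a nonzero polynomial over $S/(Q\cap S)$ in variables indexed by the words of length $e$. Let $Y$ be the set of $s$ for which $F(u(s))=0$ in $T/Q$. For $s\in Y$ we can expand
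\[
F(u(s'))=\sum_{\nu\neq0}a_\nu\varepsilon^\nu,
\]
a finite sum whose coefficients $a_\nu\in T/Q$ do not depend on $s'$ and are not all zero. For large $j$, the nonzero terms have distinct values by the previous paragraph, so $s'\notin Y$. Thus $Y$ is discrete. The triples $(Q,e,F)$ form a small set, and Lemma~\ref{cover} finishes the proof.
\end{proof}

In mixed characteristic, a prime ideal containing $p$ lies above prime ideals that do not. To control those we use a Bertini-type statement, proved by the usual dimension count in a space of jets.

\begin{lemma}\label{jets}
Let $T=V[[x_1,\dots,x_n]]$, let $S$ be a model stable under the $D_i$, and let $P$ be a prime ideal of $T$ with $p\notin P$. Let $u_1,\dots,u_N\in T$. Suppose that $T_P$ is flat over the polynomial ring $S[U,U']$ under the map $U_l\mapsto u_l$, $U'_{li}\mapsto D_iu_l$. Then the $du_l$ are linearly independent in $\Omega_{T/S}\otimes\kappa(P)$.
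\end{lemma}

\begin{proof}
Let $\fs$, $\fr$, and $\fr'$ be the contractions of $P$ to $S$, $S[U]$, and $S[U,U']$. These rings are regular by \ref{Freg}. Since $\kappa(\fr)$ has characteristic zero, \ref{Fandre} reduces us to showing that $T_P/\fr T_P$ is regular.

Let $g=\height\fs$ and $h=\height\fr$; we may assume that $h\geq1$. Choose $f_1,\dots,f_h\in\fr$ generating $\fr S[U]_{\fr}$, with $f_1,\dots,f_g\in\fs$ generating $\fs S_{\fs}$. Let $J_0$ be the $h\times n$ matrix obtained by applying the $D_i$ to the coefficients of the $f_j$, and let $J_1=(\partial f_j/\partial U_l)$.

We claim that $(J_0\mid J_1)$ has rank $h$ over $\kappa(\fr)$. The first $g$ rows of $J_1$ vanish, and its other rows are independent by the Jacobian criterion for $\kappa(\fs)[U]$. So we need only show that $(D_if_j)_{j\leq g}$ has rank $g$ modulo $\fs$. Let $P_0$ be a minimal prime of $\fs T$. Since $S\to T$ is regular, $P_0$ lies over $\fs$, has height $g$, and is generated in $T_{P_0}$ by $f_1,\dots,f_g$. The domain $T/P_0$ is finite over a power series ring $V[[y_1,\dots,y_{n-g}]]$. A vector $(a_i)\in\kappa(P_0)^n$ in the kernel of our matrix defines a continuous $V$-derivation $\delta=\sum a_iD_i$ from $T/P_0$ to a finitely generated submodule of $\kappa(P_0)$, with $\delta(x_i)=a_i$. By continuity and separability, $\delta$ is determined by its values on $y_1,\dots,y_{n-g}$. So the kernel has dimension at most $n-g$, proving the claim.

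Consider the locus in the affine space $\spec\kappa(\fr)[U']$ where $J_0+J_1U'$ has rank less than $h$. Over an algebraic closure, this locus is the union, for $\lambda\in\mathbb P^{h-1}$, of the solution sets of $\lambda J_0+\lambda J_1U'=0$. If $\lambda J_1=0$, the solution set is empty by the claim. Otherwise it has codimension $n$. The locus therefore has codimension at least $n-h+1$. If $\fr'$ belonged to it, flatness would give
\[
n\geq\height P\geq\height\fr'\geq h+(n-h+1),
\]
which is absurd.

By the chain rule, the matrix $\big(D_i(f_j(u))\big)$ thus has rank $h$ modulo $P$. Hence $f_1(u),\dots,f_h(u)$ are part of a regular system of parameters of $T_P$, and $T_P/\fr T_P$ is regular.
\end{proof}

\begin{lemma}\label{adjoin}
Let $R\supseteq Z$ be a small subring of $T$ that is regular at every member of $C$. Let $t\in T$, and let $y\in\m$ lie in no member of $C$. Then $R$ has a $C$-extension that meets $t+yT$.
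\end{lemma}

\begin{proof}
Outside the $F$-finite case, take $R[u]$ with $u$ as in Lemma~\ref{single}. This is a $C$-extension by Lemma~\ref{regular}.

In the $F$-finite case, choose a small model $S\supseteq R$ as in Lemma~\ref{skolem}, and a tower as in Lemma~\ref{towers}. The rings $B_e=R[u_\sigma:|\sigma|=e]$ form a chain by \eqref{tower}; let $B$ be their union. Fix $Q\in C$. By Lemma~\ref{regular}\eqref{reg3}, we have $Q\cap B=(Q\cap R)B$, and $T_Q$ is flat over $B$. It remains to show that $H_1(B,T,\kappa(P))=0$ for every prime ideal $P\subseteq Q$.

Differentiating \eqref{tower} gives $\Omega_{B/R}=p\,\Omega_{B/R}$. So if $p\in P$, we are done by Lemma~\ref{regular}\eqref{reg2}. Suppose that $p\notin P$. By the same lemma and passage to the limit, it suffices to show for each $e$ that the $du_\sigma$ with $|\sigma|=e$ are independent in $\Omega_{T/R}\otimes\kappa(P)$. If $p\notin Q$, this follows from algebraic independence in the field $\kappa(Q)$ of characteristic zero and Lemma~\ref{regular}\eqref{reg4}.

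Finally, suppose that $p\in Q\setminus P$, so that $T$ has mixed characteristic. Modulo $Q$ we have
\[
u_\sigma\equiv\sum_{l=1}^rz_lu_{\sigma l}^p,\qquad D_iu_\sigma\equiv\sum_{l=1}^rD_i(z_l)u_{\sigma l}^p\quad(1\leq i\leq n).
\]
For each $\sigma$, these $n+1$ linear forms in the $u_{\sigma l}^p$ have coefficients in $S$. They are linearly independent because $(z_1,\dots,z_{n+1})=(1,x_1,\dots,x_n)$. The $u_{\sigma l}^p$ with $|\sigma|=e$ are algebraically independent over $\kappa(Q\cap S)$, so the same is true of the elements $u_\sigma$ and $D_iu_\sigma$ with $|\sigma|=e$. By Lemma~\ref{regular}\eqref{reg3}, the hypothesis of Lemma~\ref{jets} holds. Thus the $du_\sigma$ are independent in $\Omega_{T/S}\otimes\kappa(P)$, which is a quotient of $\Omega_{T/R}\otimes\kappa(P)$.
\end{proof}

The last lemma of this section takes the place of the usual process of closing up ideals. Its flatness argument is in the spirit of the Noetherian Flatness Theorem of \cite{HRW}.

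\begin{lemma}\label{closure}
Let $R\supseteq Z$ be a small subring of $T$ that is regular at every member of $C$. Then $R$ has a $C$-extension that is a closed model.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the multiplicative set $T\setminus\bigcup C$. Call an ideal of a subring of $T$ \emph{free} if no member of $C$ contains it. Using Lemmas~\ref{avoid}, \ref{skolem}, and~\ref{adjoin}, build $C$-extensions $R=R_0\subseteq R_1\subseteq\cdots$ and models $S_0\subseteq S_1\subseteq\cdots$, with $R_i\subseteq S_i$ and $|S_i|\leq\max(|R|,\aleph_0)$, such that
\begin{enumerate}[label=(\roman*)]
\item $R_{i+1}$ meets $t+yT$ for all $t\in S_i$ and $y\in S_i\cap\Sigma\cap\m$, and
\item $S_{i+1}$ meets $\Sigma\cap\m JT$ for every free ideal $J$ of $S_i$.
\end{enumerate}
Each $R_{i+1}$ is obtained by applying Lemma~\ref{adjoin} once for each pair $(t,y)$, taking unions at limit steps.

Put $R'=\bigcup R_i$ and $S=\bigcup S_i$. Then $S$ is a model, and $IT\cap S=I$ for each ideal $I$ of $S$. By (i), $S=R'+yS$ for all $y\in S\cap\Sigma$. Applying this to $y^2$ shows that each such $y$ is a unit multiple in $S$ of an element of $R'$. With (ii), it follows that every free ideal of $S$ meets $R'\cap\Sigma$.

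Let $B=S\cap(R'\cap\Sigma)^{-1}R'$. This ring is quasi-local with maximal ideal $\m\cap B$. It has the same localization as $R'$ at each member of $C$, so it is a $C$-extension of $R$. For $y\in B\cap\Sigma$, the definition of $B$ gives $yS\cap B=yB$. Hence $B/yB=S/yS$, and $y$ acts bijectively on $S/B$.

We show that $S$ is flat over $B$. Let $I$ be a finitely generated ideal of $B$, and put
\[
K=\ker(I\otimes_BS\to S)=\Tor_1^B(B/I,S).
\]
This is a finitely generated $S$-module. It embeds in $\Tor_1^B(B/I,S/B)$, so every element of $B\cap\Sigma$ acts injectively on it. For $Q\in C$, the ring $T_Q$ is flat over $B$ and faithfully flat over $S_{Q\cap S}$, whence $K_{Q\cap S}=0$. The annihilator of $K$ is therefore free, so it meets $B\cap\Sigma$. Thus $K=0$. It follows that $B\to S$ is faithfully flat and that $B$ is Noetherian.

Let $J$ be a prime ideal of $S$. If $J$ lies in some $Q\in C$, then $B_{Q\cap B}\to S_{Q\cap S}$ is regular by \ref{Freg}. Otherwise $J$ contains some $y\in B\cap\Sigma$, and $B/yB=S/yS$. In that case $J=(J\cap B)S$, and the fiber ring at $J\cap B$ is just $\kappa(J\cap B)$. So $B\to S$ is regular. Taking $J=\m\cap S$ shows that the maximal ideal of $B$ generates $\m$. Hence $B$ is a model, and Lemma~\ref{closed} completes the proof.
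\end{proof}

\section{The Main Theorem}

\begin{definition}
Let $T$ be a local ring. A function $v\colon\spec T\to\N$ is \emph{admissible} if
\begin{enumerate}
\item $v(P)\leq\max(0,\dim T/P-1)$ for all $P$, and
\item $v(P)\geq v(Q)+\height(Q/P)-1$ whenever $P\subsetneq Q$ and $v(Q)>0$.
\end{enumerate}
\end{definition}

By \eqref{upper} and Theorem~\ref{obstruction}, the function $\p\mapsto\alpha(A,\p)$ is admissible for every local ring $A$. We now prove the converse. A prime ideal $P$ of $T$ is \emph{extended} from a subring $R$ if $P=(P\cap R)T$. A set of prime ideals of $T$ is \emph{sparse} if each nonmaximal prime ideal contains only finitely many of its members.

\begin{thm}\label{main}
Let $T$ be a complete local ring of positive dimension, and let $v$ be an admissible function on $\spec T$. Then there is an excellent Henselian local subring $A$ with $\widehat A=T$ such that the following hold for every $\p\in\spec A$:
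\begin{enumerate}
\item\label{main1} $\p T$ is prime and $\alpha(A,\p)=v(\p T)$;
\item\label{main2} if $v(\p T)=0$, then $A/\p$ is complete, so $T\otimes_A\kappa(\p)$ is a field; and
\item\label{main3} if $v(\fq T)=0$ for all prime ideals $\fq\supsetneq\p$, then $T\otimes_A\kappa(\p)$ is a regular local ring.
\end{enumerate}
Moreover, let $E\subset T$ be small, and let $\mathcal F_1,\dots,\mathcal F_m$ be sparse sets of $|T|$ prime ideals each. Then $A$ can be chosen so that it contains $E$ and so that $|T|$ members of each $\mathcal F_i$ are extended from $A$.
\end{thm}

\begin{proof}
We first reduce to Assumption~\ref{ass}. By the Cohen structure theorem, $T=T'/I$, where $T'$ is a power series ring over a field or a Cohen ring. By adding variables we may suppose that $I\neq(0)$ and $\dim T'\geq2$. Note that $|T'|=|T|$. Extend $v$ to $\spec T'$ by putting $v(P)=\dim T'/P-1$ when $P\not\supseteq I$. The extension is admissible, and $v((0))>0$. Lift $E$ and the $\mathcal F_i$ to $T'$, and add generators of $I$ to $E$. If $A'$ satisfies the theorem for $T'$, then $A'/(I\cap A')$ satisfies it for $T$. So we may assume that $T$ is as in Assumption~\ref{ass} and that $v((0))>0$.

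List all pairs consisting of an element and an ideal of $T$ as $(t_\beta,I_\beta)$ for $\beta<|T|$. We construct a chain of closed models $R_\beta\supseteq E\cup Z$ with $|R_\beta|\leq\max(|E|,|\beta|,\aleph_0)$. When a prime ideal $P$ with $v(P)>0$ is first extended from some $R_\beta$, we use Lemma~\ref{pick} to choose a \emph{distinguished} prime ideal $Q_P\supseteq P$ such that
\begin{equation}\label{dist}
\height(Q_P/P)=v(P)\qquad\text{and}\qquad Q_P\cap R_\beta=P\cap R_\beta.
\end{equation}
This choice is never changed, and we maintain \eqref{dist} at all later stages. Let $C_\beta$ be the set of distinguished prime ideals chosen up to and including stage $\beta$. It is small, it contains $Q_{(0)}$, and its members are nonmaximal.

Lemmas~\ref{skolem} and~\ref{closed} provide $R_0$. At a limit ordinal we take the union. A prime ideal extended from the union is extended from an earlier ring, so no new choices are needed there, and \eqref{dist} persists. To pass from $R_\beta$ to $R_{\beta+1}$, we make three kinds of $C_\beta$-extensions.
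\begin{enumerate}[label=(\alph*)]
\item If no member of $C_\beta$ contains $I_\beta$, use Lemmas~\ref{avoid} and~\ref{adjoin} to adjoin an element of $t_\beta+I_\beta$.
\item For each $i$, choose $P\in\mathcal F_i$ that is not extended from $R_\beta$ and lies in no member of $C_\beta$. This is possible because $\mathcal F_i$ is sparse. As in (a), adjoin elements congruent modulo $\m P$ to finitely many generators of $P$. They generate $P$ by Nakayama's lemma.
\item Use Lemma~\ref{closure} to enlarge the result to a closed model $R_{\beta+1}$.
\end{enumerate}
For $Q=Q_P\in C_\beta$, we have $Q\cap R_{\beta+1}\subseteq(Q\cap R_\beta)T_Q\cap T=P$. Thus \eqref{dist} is preserved, and the recursion continues.

Let $A=\bigcup_\beta R_\beta$. It is a closed model, it satisfies \eqref{dist}, and it has the properties in the last sentence of the theorem. Suppose that an ideal $I$ of $T$ lies in no distinguished prime ideal. Then neither does $\m I$, so $T=A+\m I$ by (a). By Nakayama's lemma,
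\begin{equation}\label{free}
I=(I\cap A)T\qquad\text{and}\qquad A/(I\cap A)=T/I.
\end{equation}
Taking $I=\m$, we see that $A$ and $T$ have the same residue field. Since $A\to T$ is flat and the maximal ideal of $A$ generates $\m$, we get $\widehat A=T$. The formal fibers of $A$ are geometrically regular because $A$ is a model. The ring $A$ is universally catenary because $T$ is a domain \cite[Theorem 31.6]{Mat86}. Hence $A$ is excellent.

Let $\p\in\spec A$. The ideal $P=\p T$ is prime by Lemma~\ref{closed}, and $\alpha(A,\p)\geq v(P)$ by \eqref{dist}. For the opposite inequality, let $P'$ lie over $\p$. If $P'$ lies in no distinguished prime ideal, then $P'=P$ by \eqref{free}. Otherwise $P'\subseteq Q=Q_{\fq T}$ for some $\fq\in\spec A$ with $v(\fq T)>0$, and then $\p\subseteq\fq$. If $\p=\fq$, then $\height(P'/P)\leq v(P)$. If $\p\subsetneq\fq$, then $P'\neq Q$, and admissibility gives
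\[
\height(P'/P)\leq\height(Q/P)-1=v(\fq T)+\height(\fq T/P)-1\leq v(P).
\]
This proves \eqref{main1}.

If $v(P)=0$, then admissibility gives $v(\fq T)=0$ for all $\fq\supseteq\p$. So $P$ lies in no distinguished prime ideal, and \eqref{main2} follows from \eqref{free}. In \eqref{main3} we may therefore assume that $v(P)>0$. The previous paragraph shows that every prime ideal over $\p$ lies in $Q_P$. The formal fiber ring is thus local, and it is regular because $A$ is excellent.
\end{proof}

\section{Counting Prime Ideals}

Let $T$ be a complete local domain of dimension $n\geq2$. Any local ring with completion $T$ is a catenary domain of dimension $n$. Call a sequence $(a_0,\dots,a_{n-1})$ of nonnegative integers \emph{admissible} if $a_i\leq n-1-i$ for all $i$ and
\[
a_i\geq a_j+j-i-1\qquad\text{whenever $i<j$ and $a_j>0$.}
\]

\begin{cor}\label{sequences}
There is a local ring $A$ with completion $T$ such that $\alpha(A,\p)=a_{\height\p}$ for every nonmaximal prime ideal $\p$ if and only if $(a_0,\dots,a_{n-1})$ is admissible. In that case $A$ can be chosen excellent and Henselian.
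\end{cor}

\begin{proof}
Necessity follows from \eqref{upper} and Theorem~\ref{obstruction}. For sufficiency, apply Theorem~\ref{main} with $v(P)=a_{\height P}$ for nonmaximal $P$ and $v(\m)=0$.
\end{proof}

We now allow the fiber dimension to vary among prime ideals of the same height. Say that $\p\in\spec A$ has \emph{type} $(j,d)$ if $\height\p=j$ and $\alpha(A,\p)=d$.

\begin{thm}\label{count}
Let $(T,\m)$ be a complete local domain of dimension $n\geq2$. Let $a\in\N$, and let $\lambda_{j,d}$ be cardinal numbers for $0<j<n$ and $d\in\N$. Consider the following conditions.
\begin{enumerate}
\item\label{count1} For each $j$ we have $\sum_d\lambda_{j,d}=|T|$. Whenever $\lambda_{j,d}\neq0$, there is an admissible sequence $(a_0,\dots,a_{n-1})$ with $a_0=a$, with $a_j=d$, and with $\lambda_{i,a_i}=|T|$ for all $i\neq0,j$.
\item\label{count2} There is an excellent Henselian local ring $A$ with $\widehat A=T$ and $\alpha(A,(0))=a$ that has exactly $\lambda_{j,d}$ prime ideals of each type $(j,d)$.
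\item\label{count3} There is a local ring $A$ as in \eqref{count2}, not required to be excellent or Henselian.
\end{enumerate}
Then \eqref{count1} implies \eqref{count2}. If $|T|=|T/\m|$, the three conditions are equivalent.
\end{thm}

\begin{proof}
Assume \eqref{count1}. Only finitely many types $\tau=(j,d)$ have $\lambda_\tau\neq0$. For each of them, fix a sequence $a^\tau$ as in \eqref{count1}. Let $c=a^\tau$ for some $\tau$ with $\lambda_\tau=|T|$. Then $\lambda_{i,c_i}=|T|$ for all $0<i<n$.

Choose elements $f_\beta\in\m$ for $\beta<|T|$ so that any $i\leq n$ of them generate an ideal of height $i$. To do so, use Lemma~\ref{avoid} at each step to avoid the minimal primes of all ideals generated by fewer than $n$ earlier elements. For each type $(j,d)$, form $\lambda_{j,d}$ blocks of $j$ of these elements, with all blocks disjoint. For each block choose a minimal prime of the ideal that it generates, and call it a \emph{seed} of type $(j,d)$. Such a seed has height $j$, so it contains no $f_\beta$ from outside its block. The seeds are therefore distinct and pairwise incomparable. They form a sparse set, since a nonmaximal prime ideal contains fewer than $n$ of the $f_\beta$.

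Put $v(\m)=0$, and put $v(P)=d$ for a seed $P$ of type $(j,d)$. For any other prime ideal $P$, of height $i$, define $v(P)$ as follows.
\begin{itemize}
\item If $P$ lies in a seed, $v(P)$ is the maximum of $c_i$ and the $a_i^\tau$ for the types $\tau$ of the seeds containing $P$.
\item If $P$ contains a seed, $v(P)$ is the minimum of $c_i$ and the $a_i^\tau$ for the types $\tau$ of the seeds inside $P$.
\item Otherwise $v(P)=c_i$.
\end{itemize}
The first two cases are exclusive because seeds are incomparable. We have $v((0))=a$. If $P$ has height $0<i<n$ and is not a seed, then $\lambda_{i,v(P)}=|T|$.

To see that $v$ is admissible, let $P\subsetneq P'$ be nonmaximal of heights $i$ and $i'$. It suffices to find an admissible sequence $b$ with $v(P)\geq b_i$ and $v(P')\leq b_{i'}$. If $P'$ is a seed or lies in one, then $v(P')=b_{i'}$, where $b$ is $c$ or the sequence of a seed containing $P'$. That seed strictly contains $P$, so $v(P)\geq b_i$. The case where $P$ is a seed or contains one is symmetric. In the remaining case $b=c$ works.

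Apply Theorem~\ref{main} to $v$. Let $E$ consist of finite generating sets for the seeds whose types have $\lambda_\tau<|T|$, and let the $\mathcal F_i$ be the sets of seeds of each remaining type. The prime ideals of $A$ of type $(j,d)$ correspond to the extended prime ideals $P$ of height $j$ with $v(P)=d$. If $\lambda_{j,d}<|T|$, these are exactly the seeds of that type. Otherwise there are at least $|T|$ of them, and at most $|\spec T|\leq|T|$. This proves \eqref{count2}.

Clearly \eqref{count2} implies \eqref{count3}. Assume \eqref{count3} and $|T|=|T/\m|$. Let $\p\subset\fq$ be prime ideals of $A$ with $\height(\fq/\p)\geq2$. Then $\fq$ is the union of the prime ideals between $\p$ and $\fq$ that have height one over $\p$. In a local ring with infinite residue field $k$, an ideal is not covered by fewer than $|k|$ prime ideals that do not contain it \cite[Lemma 3]{Hei}. So there are $|T|$ such intermediate prime ideals. In particular $\sum_d\lambda_{j,d}=|T|$ for each $j$.

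Call a prime ideal \emph{exceptional} if its type $\tau$ has $\lambda_\tau<|T|$. By \eqref{upper} only finitely many types occur, so the exceptional prime ideals form a small set. Given $\fq$ of type $(j,d)$, we can therefore build, from the bottom up, a chain
\[
(0)=\p_0\subsetneq\p_1\subsetneq\dots\subsetneq\p_{n-1}
\]
with $\height\p_i=i$ and $\p_j=\fq$, in which $\p_i$ is not exceptional for $i\neq0,j$. The sequence $a_i=\alpha(A,\p_i)$ is admissible by \eqref{upper} and Theorem~\ref{obstruction}. This proves \eqref{count1}.
\end{proof}

\begin{remark}
Let $a\leq n-1$, and let $\lambda_d$, for $0\leq d\leq\min(a,n-2)$, be cardinals with sum $|T|$. Put $\lambda_{1,d}=\lambda_d$, put $\lambda_{j,0}=|T|$ for $j\geq2$, and let the other $\lambda_{j,d}$ be zero. The sequences $(a,d,0,\dots,0)$ are admissible, so condition \eqref{count1} holds. Together with parts \eqref{main2} and \eqref{main3} of Theorem~\ref{main}, this gives the conclusions of \cite[Theorems 4.1 and 5.1]{F2} on dimensions, cardinalities, and fiber rings. It does so for every complete local domain $T$ of dimension at least two, and with $A$ excellent. If $T$ is a UFD or is regular, then so is $A$.

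Those theorems also place a specified prime ideal $\mathfrak P$ of height $a$ in the generic formal fiber. For excellent $A$ this forces $T_{\mathfrak P}$ to be regular, and we do not pursue it in general. It can be arranged when $T\supseteq\mathbb Q$ and $T_{\mathfrak P}$ is regular, which covers \cite[Theorem 5.1]{F2}. Indeed, we may assume $a>0$. Then $T$ already satisfies Assumption~\ref{ass}, and $\mathbb Q$ is regular at $\mathfrak P$. Choose the $f_\beta$ outside $\mathfrak P$. Starting from $\mathbb Q$ with $C=\{\mathfrak P\}$, use Lemmas~\ref{adjoin} and~\ref{closure} to obtain a closed model $R_0$ from which all seeds with $\lambda_\tau<|T|$ are extended. Then $\mathfrak P\cap R_0=(0)$, and the recursion can begin with $Q_{(0)}=\mathfrak P$.
\end{remark}

\begin{example}
The rings $\mathbb F_p[[x,y,z]]$ and $\mathbb Z_p[[x,y]]$ are completions of excellent regular local rings whose formal fibers at $(0)$ and at every height one prime ideal have dimension one. This is Corollary~\ref{sequences} for the sequence $(1,1,0)$.
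\end{example}

\begin{example}
Let $T$ be any complete local domain of dimension $4$. The admissible sequences with $a_2>0$ are
\[
(2,1,1,0),\qquad(3,1,1,0),\qquad(2,2,1,0),\qquad(3,2,1,0),
\]
and each is attained by an excellent ring with completion $T$. The sequence $(1,1,1,0)$ satisfies Matsumura's restrictions but is attained by no local ring with completion $T$.
\end{example}

\end{document}
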